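# A short proof of the Li–Wang uniqueness theorem for dissipative active scalar equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang showed that the local source-to-solution map of a fractionally dissipative active scalar equation on $\mathbb T^2$ determines the drift operator outside the observation set. Their proof uses unique continuation for the fractional Laplacian, second-order linearization and Runge approximation. We give a one-page proof that uses only an $L^2$ energy estimate and the identity theorem for real-analytic functions. It determines the whole operator from the velocity alone, observed at one time on any nonempty open set.

## 1. Introduction

### The problem and the known result

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, and let $A=(-\Delta)^\alpha$ be the Fourier multiplier with symbol $\lambda_k=|2\pi k|^{2\alpha}$, $k\in\mathbb Z^2$. Consider the active scalar equation

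$$
\partial_t\theta+u\cdot\nabla\theta+A\theta=f,\qquad u=\mathcal R\theta,\qquad \theta(0)=0 \tag{1}
$$

on $\mathbb T^2\times(0,T)$. The scalar $\theta$, the velocity $u$ and the source $f$ are real.

Li and Wang [6] take $\mathcal R\theta=(-\partial_2,\partial_1)(K*\theta)$ and assume that

$$
\begin{gathered}
K\in L^1(\mathbb T^2)\cap C^\infty(\mathbb T^2\setminus\{0\}),\qquad c|k|^{-1}\le \hat K(k)\le C|k|^{-1}\quad (k\ne0),\\
\mathcal R\text{ is bounded on }L^p(\mathbb T^2)\text{ for }1<p<\infty,
\end{gathered}\tag{2}
$$

where $c,C>0$. The surface quasi-geostrophic equation is the main example. For a nonempty open set $W\subset\mathbb T^2$, the source-to-solution map is

$$
L_{\mathcal R}:f\mapsto\big(\theta|_{W\times(0,T)},\,u|_{W\times(0,T)}\big),\qquad f\in C_c^\infty(W\times(0,T)).
$$

Write $W^e=\mathbb T^2\setminus\overline W$.

**Theorem A** (Li–Wang [6, Theorem 1.1]). *Let $\frac12<\alpha<1$ and $T>0$, and let $\mathcal R_1,\mathcal R_2$ satisfy (2). If $L_{\mathcal R_1}=L_{\mathcal R_2}$, then $\mathcal R_1g|_{W^e}=\mathcal R_2g|_{W^e}$ for all $g\in C_c^\infty(W^e)$.*

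The only earlier proof we know of is the original one. It has four stages.

1. Both components of the data are combined with unique continuation for $(-\Delta)^\alpha$, taken from the entanglement principle of [2]. This shows that the two scalars agree on all of $\mathbb T^2$.
2. First- and second-order linearizations, justified by higher Sobolev estimates, give a bilinear identity for solutions of the linear equation.
3. A Runge approximation theorem, again based on unique continuation, replaces these solutions by test functions on $W^e$.
4. Special test functions with disjoint supports isolate $\nabla(K_1-K_2)$.

### What is new

Our proof keeps only the first-order linearization, and needs it only in $L^2$. The idea is to apply a weak source, switch it off, and wait. To first order in the amplitude, the velocity is then real-analytic in space. Its values on an open set therefore determine its Fourier coefficients, and these are known multiples of the symbol of $\mathcal R$.

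The argument needs little of (2). Call $\mathcal R$ *admissible* if

- $\widehat{\mathcal Rg}(k)=m(k)\hat g(k)$ for a bounded function $m:\mathbb Z^2\to\mathbb C^2$, and
- $\mathcal R$ maps real functions to real divergence-free vector fields.

The operators of Theorem A are admissible, with $m(k)=2\pi i(-k_2,k_1)\hat K(k)$. An admissible operator is bounded on $L^2$, with norm $M=\sup_k|m(k)|$.

By a *solution* of (1) we mean a solution in $C([0,T];H^2)\cap C^1([0,T];L^2)$.

**Theorem B.** *Let $\frac12\le\alpha\le1$ and $0<\tau<T$. Let $V,W\subset\mathbb T^2$ be nonempty open sets, and let $\mathcal R_1,\mathcal R_2$ be admissible. Suppose that for each $f\in C_c^\infty(W\times(0,T))$ and all sufficiently small $\varepsilon>0$, the solutions $\theta_j^\varepsilon$ of (1) with operator $\mathcal R_j$ and source $\varepsilon f$ satisfy*

$$
\mathcal R_1\theta_1^\varepsilon(\tau)=\mathcal R_2\theta_2^\varepsilon(\tau)\quad\text{in }V. \tag{3}
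$$

*Then $\mathcal R_1=\mathcal R_2$.*

**Theorem B implies Theorem A.** The solutions that define $L_{\mathcal R}$ in [6] have smooth sources and lie in $L^\infty(0,T;H^s)$ for every $s$. By (1), they are then $C^1$ in time with values in every $H^s$, so they are solutions in our sense. If $L_{\mathcal R_1}=L_{\mathcal R_2}$, then (3) holds with $V=W$ and $\tau=T/2$. Hence $\mathcal R_1=\mathcal R_2$. ∎

Solvability of (1) is presupposed in the definition of $L_{\mathcal R}$, and we use no estimate from [6]. Theorem B allows more operators and exponents than [6], so the appendix checks that its solutions exist and are unique. The appendix is not needed for Theorem A.

### Credit for the ingredients

First-order linearization in inverse problems for parabolic equations goes back to Isakov [3]. Kian, Oksanen and Zhao [4] use it with fixed-time local velocity data to recover a manifold from the Navier–Stokes equations. Spatial analyticity of fractional heat flows, and its use for unique continuation, are well known; see for example Wang and Zhang [8]. Lin [7] uses analytic continuation in a different kernel recovery problem, for kernels assumed to be analytic away from the origin. Here the kernel need not be analytic, because the dissipation supplies the analyticity.

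## 2. Proof of Theorem B

Write $\|\cdot\|$ for the $L^2(\mathbb T^2)$ norm and $m_j$ for the symbol of $\mathcal R_j$.

Fix $\chi\in C_c^\infty((0,\tau/2))$ with $\chi\ge0$ and $\int\chi=1$. Let $\phi\in C_c^\infty(W)$ be real, and take $f(x,t)=\chi(t)\phi(x)$. The linear problem $\partial_tw+Aw=f$, $w(0)=0$, has the smooth real solution given by

$$
\hat w(k,t)=\hat\phi(k)\int_0^te^{-\lambda_k(t-s)}\chi(s)\,ds .
$$

Since $\alpha\ge\frac12$, we have $\lambda_k\ge2\pi|k|$ for all $k\in\mathbb Z^2$. Also $\tau-s\ge\tau/2$ on the support of $\chi$. Therefore

$$
\hat w(k,\tau)=c_k\,\hat\phi(k),\qquad\text{where}\quad 0<c_k\le e^{-\pi\tau|k|}. \tag{4}
$$

Put $h=(\mathcal R_1-\mathcal R_2)w(\tau)$.

**Step 1: $h=0$ in $V$.** Fix $j\in\{1,2\}$. Write $\theta_j^\varepsilon=\varepsilon(w+r)$, so that the velocity is $u=\varepsilon\mathcal R_j(w+r)$. Equation (1), with source $\varepsilon f$, becomes

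$$
\partial_tr+u\cdot\nabla r+Ar=-u\cdot\nabla w,\qquad r(0)=0 .
$$

Multiply by $r$ and integrate over $\mathbb T^2$. The term $\int r\,u\cdot\nabla r$ vanishes because $\operatorname{div}u=0$, and $\int r\,Ar\ge0$. Since $\mathcal R_j$ is bounded on $L^2$,

$$
\frac{d}{dt}\|r\|^2\le2\varepsilon\,\|\nabla w\|_{L^\infty}\|\mathcal R_j(w+r)\|\,\|r\|\le C\varepsilon\,(1+\|r\|^2),
$$

with $C$ independent of $\varepsilon$ and $t$. Thus $\|r(\tau)\|^2\le e^{C\varepsilon\tau}-1$, which tends to $0$ as $\varepsilon\to0$. It follows that

$$
\varepsilon^{-1}\mathcal R_j\theta_j^\varepsilon(\tau)\longrightarrow\mathcal R_jw(\tau)\quad\text{in }L^2(\mathbb T^2),\qquad j=1,2 .
$$

Dividing (3) by $\varepsilon$ and letting $\varepsilon\to0$ gives $h=0$ in $V$.

**Step 2: $h=0$ everywhere.** By (4),

$$
\hat h(k)=\big(m_1(k)-m_2(k)\big)\,c_k\,\hat\phi(k)=O\big(e^{-\pi\tau|k|}\big). \tag{5}
$$

So the series $\sum_k\hat h(k)e^{2\pi ik\cdot z}$ converges uniformly on $\{z\in\mathbb C^2:|\operatorname{Im}z|<\tau/4\}$, and its sum is holomorphic there. Hence $h$ is real-analytic on the connected manifold $\mathbb T^2$. It vanishes on the nonempty open set $V$, so it vanishes identically.

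**Step 3: $m_1=m_2$.** Since $h=0$ and $c_k>0$, formula (5) gives

$$
\big(m_1(k)-m_2(k)\big)\hat\phi(k)=0\qquad\text{for all }k\in\mathbb Z^2\text{ and all real }\phi\in C_c^\infty(W).
$$

For each $k$, some such $\phi$ has $\hat\phi(k)=\int_W\phi(x)e^{-2\pi ik\cdot x}\,dx\ne0$, because $e^{-2\pi ik\cdot x}$ is not the zero function on $W$. Therefore $m_1(k)=m_2(k)$ for every $k$, that is, $\mathcal R_1=\mathcal R_2$. ∎

## 3. Remarks

**One source profile suffices.** Take $x_0\in W$ and a real $\psi\in C_c^\infty(\mathbb R^2)$ with $\int\psi=1$. For small $\delta>0$, the function $\phi(x)=\psi((x-x_0)/\delta)$ defines an element of $C_c^\infty(W)$ with $|\hat\phi(k)|=\delta^2|\hat\psi(\delta k)|$. Here $\hat\psi$ is the Fourier transform on $\mathbb R^2$.

Each function $\delta\mapsto\hat\psi(\delta k)$ is entire and equals $1$ at $0$, so it has at most countably many zeros. We can therefore choose $\delta$ so that $\hat\phi(k)\neq0$ for all $k$ at once. The proof then needs (3) only for this one $f=\chi\phi$, along one sequence $\varepsilon\to0$.

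**Mean-zero sources suffice for Theorem A.** Replacing $\phi$ by $\Delta\phi$ loses only the frequency $k=0$ in Step 3. The operators of Theorem A all have $m(0)=0$.

**The global conclusion.** Li and Wang remark after their Theorem 1.1 that they are unable to extend the determination to all of $\mathbb T^2$. Theorem B gives this extension directly. It can also be deduced from Theorem A by shrinking $W$ to a small disc, so that $W^e-W^e=\mathbb T^2$, and using translation invariance. The gain in Theorem B, apart from its proof, thus lies in its weaker hypotheses.

## Appendix. The solutions in Theorem B exist and are unique

This is a standard contraction argument in a Wiener-type algebra, in the manner of Duchon and Robert [1].

**Proposition.** *Let $\frac12\le\alpha\le1$, let $\mathcal R$ be admissible, and let $f\in C_c^\infty(\mathbb T^2\times(0,T))$. For all sufficiently small $\varepsilon>0$, equation (1) with source $\varepsilon f$ has exactly one solution.*

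*Proof.* For a real continuous function $a$ on $\mathbb T^2\times[0,T]$, put $a^*(k)=\max_t|\hat a(k,t)|$. Let $X$ be the Banach space of such functions with

$$
\|a\|_X=\sum_k(1+|k|)^2a^*(k)<\infty .
$$

Then $X\subset C([0,T];C^2(\mathbb T^2))$. For $a,b\in X$ define

$$
B(a,b)(t)=-\int_0^te^{-(t-s)A}\operatorname{div}(b\,\mathcal Ra)(s)\,ds .
$$

Its zeroth Fourier coefficient vanishes, and for $k\ne0$,

$$
B(a,b)^*(k)\le\frac{2\pi|k|}{\lambda_k}\,M\sum_la^*(l)\,b^*(k-l).
$$

Since $2\pi|k|\le\lambda_k$ and $1+|k|\le(1+|l|)(1+|k-l|)$, we obtain $\|B(a,b)\|_X\le M\|a\|_X\|b\|_X$.

Let $w(t)=\int_0^te^{-(t-s)A}f(s)\,ds$, which belongs to $X$, and let $\rho=2\varepsilon\|w\|_X$. If $2M\rho<1$, the map $\theta\mapsto\varepsilon w+B(\theta,\theta)$ sends the ball $\|\theta\|_X\le\rho$ into itself with Lipschitz constant at most $2M\rho$. Its fixed point $\theta$ satisfies (1) with source $\varepsilon f$. As $\alpha\le1$, the equation gives $\partial_t\theta\in C([0,T];L^2)$, so $\theta$ is a solution.

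If $\theta'$ is any other solution, then $v=\theta'-\theta$ satisfies

$$
\partial_tv+\mathcal R\theta'\cdot\nabla v+Av=-\mathcal Rv\cdot\nabla\theta,\qquad v(0)=0 .
$$

As in Step 1, $\frac d{dt}\|v\|^2\le2M\|\nabla\theta\|_{L^\infty}\|v\|^2$, and so $v=0$. ∎

For large sources, which we never use, the forward theory in [6] follows Resnick [5].
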